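\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ntt}[lem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Multiplication maps and the integral motive of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplication maps $[n]$ of an abelian scheme of relative dimension $g$ are studied on Chow groups with integer coefficients. It is shown that the class of the graph of $[n]$ is a polynomial in $n$ whose degree is bounded in terms of $g$ alone. No prime is inverted. It follows that the universal cover of an abelian variety over any field is acyclic for motivic cohomology with finite coefficients.

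We also construct the Beauville--Deninger--Murre decomposition over $\bb Z[1/(2g)!]$, whatever the dimension of the base, and prove that the push-forward under $[n]$ of a cycle of positive dimension on an abelian variety is divisible by $n$.
\end{abstract}

\maketitle

\section{Introduction}

The rational Chow groups of an abelian variety $A$ were decomposed into eigenspaces of the multiplication maps $[n]:A\to A$ by Beauville~\cite{Be}, following work of Bloch~\cite{Bl}. Deninger--Murre~\cite{DM} and K\"unnemann~\cite{Ku} lifted the decomposition to motives of abelian schemes. One way of stating their result is that the class $\Gamma_n$ of the graph of $[n]$ is, with rational coefficients, a polynomial in $n$ of degree at most $2g$, where $g$ is the relative dimension.

Much less is known with integer coefficients, although the part lost by tensoring with $\bb Q$ is large. For instance, Totaro~\cite{To} proved that $\CH^2(A)/\ell$ is infinite for every prime $\ell$ when $A$ is a very general principally polarized complex abelian threefold. The \'etale cohomology of $A$ with finite coefficients dies in positive degrees in the tower of multiplication maps over a separably closed field. This is elementary, and it is the simplest case of the vanishing studied in~\cite{BSS}. It gives no information on Totaro's classes, since all but finitely many of them are homologically trivial. One is thus led to ask whether the polynomial behaviour of $\Gamma_n$ persists at all primes, and whether the tower kills motivic cohomology with finite coefficients as well.

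We know of two earlier results in this direction. For Jacobians, Moonen and Polishchuk~\cite{MP} constructed a finite filtration of the integral Chow groups such that $[n]_*$ acts on the graded pieces by powers of $n$. However, a very general principally polarized abelian variety of dimension at least four is not a direct factor of a product of Jacobians (combine~\cite{BG} and~\cite{EGS}). For abelian schemes over a smooth base of dimension $d$, Hasan, Hassan, Lin, Manivel, McBeath and Moonen~\cite{HHL} established Fourier duality and the Beauville decomposition, under mild hypotheses, over $\bb Z[1/(2g+d+1)!]$. This leaves out the small primes, and the set of primes left out grows with the base.

In this paper both questions are answered affirmatively for all abelian varieties, all fields and all primes, including the characteristic.

More precisely, Theorem~\ref{poly} says that $\Gamma_n$ is an integral combination of the binomial coefficients $\binom nj$ with $j<r(g)$, for an explicit number $r(g)$. It is derived from Theorem~\ref{transl}, by which translations act unipotently on integral Chow groups. In Theorem~\ref{fourier} the terms with $j>2g$ are shown to be killed by $(g-1)!$. Hence the decomposition of Beauville, Deninger and Murre exists over $\bb Z[1/(2g)!]$ for a smooth base of any dimension (see Corollary~\ref{ck}).

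Next, an integer $N(g)$ is found such that $\Gamma_{N(g)m}-\Gamma_0$ is divisible by $m$ for all $m$ (see Theorem~\ref{divis}). So a single isogeny kills all $m$-torsion cycles and all Chow classes modulo $m$ of positive codimension. The acyclicity of the universal cover is Corollary~\ref{acyclic}, and its counterpart in the stable motivic homotopy category is Corollary~\ref{sh}.

The factor $N(g)$ cannot be omitted (see Example~\ref{theta}). In the last section we show by a different method that it can be omitted for push-forwards of cycles of positive dimension (see Theorem~\ref{positive}).

One problem is not settled here. We do not know whether the augmentation ideal of the Pontryagin ring $\CH_0(A)$ is nilpotent over an arbitrary field. We only prove that it is nilpotent after multiplication by $(g-1)!$, and that each element $[x]-[0]$ is nilpotent of bounded order (see Remark~\ref{open}). No claim is made that $r(g)$ and $N(g)$ are close to optimal.

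In what follows $k$ is an arbitrary field, and $k$-schemes are separated and of finite type. Chow groups have integer coefficients. Abelian schemes have relative dimension $g\geq 1$, and $\wh A$ is the dual of $A$. The Pontryagin product is written $*$ and the $\ell$-adic valuation is written $v_\ell$.

\section{The multiplication correspondences}\label{secpoly}

Let $S$ be a connected smooth quasi-projective $k$-scheme and let $A\to S$ be an abelian scheme. It is projective over $S$ by~\cite[XI.1.4]{Ra}. The group
$$\Corr(A):=\CH^g(A\times_SA)$$
is a ring under composition of relative correspondences (see~\cite{DM}). The graph of $[n]$, $n\in\bb Z$, has a class $\Gamma_n\in\Corr(A)$. One has $\Gamma_m\circ\Gamma_n=\Gamma_{mn}$, and $\Gamma_1$ is the unit.

\begin{ntt}\label{numbers}
For $j\geq 0$ put
$$D_j:=\sum_{i=0}^j(-1)^{j-i}\binom ji\Gamma_i\in\Corr(A).$$
We also put
$$\rho(g):=\tfrac12(8g-1)\,12^{8g}\,(8g)!+2,\qquad r(g):=(g+1)\rho(g).$$
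\end{ntt}

Here is the first main result.

\begin{thm}\label{poly}
One has $D_j=0$ for all $j\geq r(g)$, and
$$\Gamma_n=\sum_{0\leq j<r(g)}\binom njD_j\quad\text{for all }n\in\bb Z.$$
\end{thm}

It will be deduced from the following statement, in which the base may be singular.

\begin{thm}\label{transl}
Let $T$ be a $k$-scheme, $B\to T$ an abelian scheme of relative dimension $g$ and $s\in B(T)$. Let $\tau_s$ be the automorphism of $\CH_*(B)$ induced by the translation by $s$. Then $(\tau_s-1)^{r(g)}=0$.
\end{thm}

Both theorems are proved at the end of the section, after two lemmas on curves. The first lemma belongs to the Jacobian case treated in~\cite{MP}. Its proof uses the splitting of symmetric powers that goes back to Dold~\cite{Do} and, for Chow groups of symmetric powers of curves, to Collino~\cite{Co}.

\begin{lem}\label{curve}
Let $C$ be a smooth projective geometrically connected curve of genus $\gamma$ over a field $K$, and let $o,x_1,\ldots,x_n\in C(K)$ with $n\geq\gamma+1$. Let $f:C\to B$ be a morphism to an abelian variety with $f(o)=0$. Then
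$$([f(x_1)]-[0])*\cdots*([f(x_n)]-[0])=0\quad\text{in }\CH_0(B).$$
\end{lem}

\begin{proof}
Let $C^{(n)}$ be the $n$th symmetric power. For $0\leq j\leq n$ consider the maps
$$p_j,q_j:C^{(j)}\times C^{(n-j)}\to C^{(n)},\qquad p_j(E,E')=E+(n-j)o,\quad q_j(E,E')=E+E'.$$
The map $p_j$ is proper and $q_j$ is finite and flat. Therefore
$$\Pi:=\sum_{j=0}^n(-1)^{n-j}p_{j*}q_j^*$$
is an endomorphism of the group of zero-cycles on $C^{(n)}$. It preserves rational equivalence and commutes with extension of the base field.

Let us compute $\Pi$ over $\bar K$. Let $y=(y_1,\ldots,y_n)\in C^n(\bar K)$ and $E=\sum y_i$. The pull-back of $[E]$ to $C^n$ is invariant under the symmetric group, has degree $n!$ and is supported on the orbit of $y$. So it equals $\sum_\sigma[\sigma y]$. Push it forward along the finite flat map $C^n\to C^{(j)}\times C^{(n-j)}$, which has degree $j!(n-j)!$. We find that $q_j^*[E]$ is the sum of the points $(\sum_{i\in J}y_i,\sum_{i\notin J}y_i)$ over all subsets $J$ of cardinality $j$. Hence
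\begin{equation}\label{pi}
\Pi[E]=\sum_{J\subseteq\{1,\ldots,n\}}(-1)^{n-|J|}\Big[\sum_{i\in J}y_i+(n-|J|)o\Big].
\end{equation}
If some $y_i$ equals $o$, the terms cancel in pairs. Zero-cycles over $K$ embed into zero-cycles over $\bar K$, so $\Pi[E']=0$ for every $E'\in C^{(n)}(K)$ with $E'\geq o$.

Now take $E=x_1+\cdots+x_n$. Since $\deg(E-o)\geq\gamma$, the Riemann--Roch theorem gives a $K$-rational divisor $E'\geq o$ in the linear system $|E|$. The points $E$ and $E'$ lie on a projective space in $C^{(n)}$, and so they are rationally equivalent. Thus $\Pi[E]$ is rationally equivalent to zero. By~\eqref{pi}, its push-forward along the map $C^{(n)}\to B$ induced by $f$ is the product in the statement.
\end{proof}

\begin{lem}\label{point}
Let $B$ be an abelian variety of dimension $g$ over a field $K$ and $x\in B(K)$. Then $([x]-[0])^{*\rho(g)}=0$ in $\CH_0(B)$.
\end{lem}

\begin{proof}
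We may assume that $x\neq0$. The map $\CH_0(B)\to\CH_0(B_{K(t)})$ is split by specialization, so we may also assume that $K$ is infinite.

By Zarhin's trick~\cite{Za}, $B':=(B\times\wh B)^4$ has a principal polarization $\lambda$ over $K$. Put $n=\dim B'=8g$. Choose a projection $B'\to B$ and a point $x'\in B'(K)$ above $x$. Let $L$ be the pull-back of the Poincar\'e bundle along $(1,\lambda)$ and put $M=L^{2}$. Over $\bar K$ the bundle $M$ is the fourth power of a line bundle defining $\lambda$. Hence $M$ is very ample and $(M^n)=4^nn!$.

Let $\pi:X\to B'$ be the blow-up of the points $0$ and $x'$, with exceptional divisor $E=E_0+E_1$. Two points of a projective space are cut out scheme-theoretically by quadrics. So $2\pi^*M-E$ is globally generated and relatively very ample, and $H:=3\pi^*M-E$ is very ample. By Bertini's theorem, $n-1$ general members of $|H|$ over $K$ cut out a smooth geometrically connected curve $C$. The restriction of $H$ to $E_i\cong\bb P^{n-1}$ is $\cc O(1)$, so $C$ meets $E_i$ in one $K$-point. The images of these two points in $B$ are $0$ and $x$.

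As $K_X=(n-1)E$ and $\pi^*M\cdot E=0$, the genus $\gamma$ of $C$ satisfies
$$2\gamma-2=(K_X+(n-1)H)\cdot H^{n-1}=(n-1)\,3^n(M^n)=(n-1)\,12^n\,n!.$$
Thus $\gamma+1=\rho(g)$, and Lemma~\ref{curve} applies to the map $C\to B$.
\end{proof}

The passage from fields to a general base is a filtration argument of the kind used for Rost nilpotence (cf.~\cite{VZ}).

\begin{proof}[Proof of Theorem~\ref{transl}]
Fix $d$. Let $F_j\subseteq\CH_d(B)$ be generated by the classes of those $d$-dimensional subvarieties whose image in $T$ has dimension at most $j$. Then $F_d=\CH_d(B)$ and $F_{d-g-1}=0$. It is therefore enough to show that $(\tau_s-1)^{\rho(g)}F_j\subseteq F_{j-1}$.

Let $W\subseteq T$ be a subvariety of dimension $j$ with generic point $\eta$. The restriction
$$\CH_d(B_W)\to\CH_{d-j}(B_\eta)$$
commutes with $\tau_s$. By the localization sequence, its kernel is generated by subvarieties that do not dominate $W$. On $\CH_*(B_\eta)$ the operator $\tau_s$ is the Pontryagin product with $[s(\eta)]$. So $(\tau_s-1)^{\rho(g)}$ vanishes there by Lemma~\ref{point}. Hence this operator maps the image of $\CH_d(B_W)$ into $F_{j-1}$.
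\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Regard $B=A\times_SA$ as an abelian scheme over $T=A$ by the first projection, and let $s$ be the diagonal section. Then
\begin{equation}\label{graph}
\Gamma_n=\tau_s^n\Gamma_0\quad(n\in\bb Z),\qquad D_j=(\tau_s-1)^j\Gamma_0\quad(j\geq0).
\end{equation}
By Theorem~\ref{transl}, $(\tau_s-1)^{r(g)}=0$. Therefore $\tau_s^n=\sum_{j<r(g)}\binom nj(\tau_s-1)^j$ for all integers $n$, and both assertions follow.
\end{proof}

\begin{cor}
For every $z\in\CH^*(A)$, the subgroup generated by the classes $[n]^*z$, $n\in\bb Z$, is generated by $r(g)$ elements. The same holds for the classes $[n]_*z$.
\end{cor}

\section{The integral Chow--K\"unneth decomposition}\label{secck}

With rational coefficients one has $D_j=0$ for $j>2g$ by~\cite{Ku}. In this section the order of these torsion classes is bounded independently of the base. We apply Mukai's transform in $K$-theory, where it has no denominators, and return to cycles by means of a single Chern class.

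\begin{thm}\label{fourier}
Let $T$ be a connected smooth quasi-projective $k$-scheme and $B\to T$ an abelian scheme of relative dimension $g$ with zero section $e$. For any sections $s_1,\ldots,s_{2g+1}\in B(T)$ one has
$$(g-1)!\,(\tau_{s_1}-1)\cdots(\tau_{s_{2g+1}}-1)[e(T)]=0\quad\text{in }\CH^g(B).$$
In particular, $(g-1)!\,D_j=0$ in $\Corr(A)$ for all $j>2g$.
\end{thm}

\begin{proof}
Let $\cc P$ be the Poincar\'e bundle on $Y:=B\times_T\wh B$ and $p:Y\to B$ the projection. There is a line bundle $\cc N$ on $T$ such that $Rp_*\cc P\cong e_*\cc N[-g]$ (see~\cite[\S13]{Mu} and~\cite[\S1.2]{La}).

For $s\in B(T)$, the pull-back of $\cc P$ under the translation by $-s$ in the first variable is $\cc P\otimes\cc L_s$, where $\cc L_s$ is a line bundle coming from $\wh B$. Moreover, $\cc L_{s+s'}\cong\cc L_s\otimes\cc L_{s'}$. By flat base change,
$$Rp_*(\cc P\otimes\cc L_s)\cong s_*\cc N[-g].$$
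For $J\subseteq\{1,\ldots,2g+1\}$ put $s_J=\sum_{i\in J}s_i$. We obtain an equality in $K_0(B)$:
\begin{equation}\label{kclass}
\xi:=\sum_J(-1)^{2g+1-|J|}[s_{J*}\cc N]=(-1)^g\,p_*\Big([\cc P]\prod_{i=1}^{2g+1}([\cc L_{s_i}]-1)\Big).
\end{equation}

Let $F^\bullet K_0$ be the filtration by codimension of support. Multiplication by $[\cc L]-1$, with $\cc L$ a line bundle, maps $F^q$ into $F^{q+1}$. The map $p_*$ sends $F^qK_0(Y)$ into $F^{q-g}K_0(B)$. So~\eqref{kclass} shows that $\xi\in F^{g+1}K_0(B)$.

By the Riemann--Roch theorem without denominators~\cite[Examples~15.3.1 and~15.3.6]{Fu}, the Chern class $c_g$ induces a homomorphism $F^g/F^{g+1}\to\CH^g(B)$. It takes $[\cc O_Z]$ to $(-1)^{g-1}(g-1)!\,[Z]$ for every subvariety $Z$ of codimension $g$. Since $[s_{J*}\cc N]\equiv[\cc O_{s_J(T)}]$ modulo $F^{g+1}$, we get
$$0=c_g(\xi)=(-1)^{g-1}(g-1)!\sum_J(-1)^{2g+1-|J|}[s_J(T)].$$
This is the first assertion. The second one follows from it by~\eqref{graph}.
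\end{proof}

\begin{cor}\label{ck}
Put $\Lambda=\bb Z[1/(2g)!]$. There are orthogonal idempotents $\pi_0,\ldots,\pi_{2g}$ in $\Corr(A)\otimes\Lambda$ such that
$$\Gamma_n=\sum_{i=0}^{2g}n^i\pi_i\quad\text{for all }n\in\bb Z.$$
Consequently,
$$\CH^*(A)\otimes\Lambda=\bigoplus_{i=0}^{2g}\{z\mid[n]^*z=n^iz\text{ for all }n\in\bb Z\}.$$
\end{cor}

\begin{proof}
By Theorems~\ref{poly} and~\ref{fourier}, $\Gamma_n=\sum_{j\leq2g}\binom njD_j$ in $\Corr(A)\otimes\Lambda$. For $j\leq 2g$ the polynomial $\binom nj$ has coefficients in $\Lambda$. Expanding in powers of $n$ defines the $\pi_i$. The relation $\Gamma_m\circ\Gamma_n=\Gamma_{mn}$ becomes
$$\sum_{i,j}m^in^j\,\pi_i\circ\pi_j=\sum_im^in^i\pi_i.$$
The Vandermonde matrix of $0,1,\ldots,2g$ is invertible over $\Lambda$, so we may compare coefficients. We get $\pi_i\circ\pi_i=\pi_i$ and $\pi_i\circ\pi_j=0$ for $i\neq j$. Also $\sum\pi_i=\Gamma_1=1$.

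It follows that $[n]^*$ acts by $n^i$ on the image of $\pi_i^*$. The sum of the eigenspaces is direct by the same Vandermonde argument.
\end{proof}

After tensoring with $\bb Q$, the $\pi_i$ become the projectors of~\cite{DM}. Unlike~\cite{HHL}, we do not construct a Fourier transform on Chow groups over $\Lambda$.

\begin{rem}\label{open}
Let $A$ be an abelian variety over $k$ and $I\subset\CH_0(A)$ the ideal of cycles of degree zero. Bloch~\cite{Bl} proved that $I^{*(g+1)}=0$ if $k$ is algebraically closed. Related filtrations over general fields are studied in~\cite{Ga}. Over any field, Theorem~\ref{fourier} says that $(g-1)!$ kills every product of $2g+1$ factors of the form $[x_i]-[0]$, $x_i\in A(k)$. Lemma~\ref{point} removes the factor $(g-1)!$ when all the $x_i$ are equal, at the price of more factors. We have not been able to remove it for independent points, because the genus of the curve in Lemma~\ref{curve} then grows faster than the number of points.
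\end{rem}

\section{The motive of the universal cover}\label{secuniv}

We now combine the two preceding sections. Put
$$N(g):=\prod_{\ell\leq2g}\ell^{\lfloor\log_\ell r(g)\rfloor},$$
where $\ell$ runs over primes.

\begin{thm}\label{divis}
Let $A\to S$ be as in Section~\ref{secpoly}. Let $m\geq1$ and $n$ be integers such that $v_\ell(n)\geq v_\ell(N(g)m)$ for every prime $\ell$ dividing $m$. Then
$$\Gamma_n-\Gamma_0\in m\cdot\Corr(A).$$
In particular, this holds for $n=N(g)m$.
\end{thm}

\begin{proof}
By Theorem~\ref{poly}, $\Gamma_n-\Gamma_0=\sum_{1\leq j<r(g)}\binom njD_j$. It suffices to show that each summand is divisible by $\ell^{v_\ell(m)}$ for each prime $\ell$ dividing $m$.

The identity $j\binom nj=n\binom{n-1}{j-1}$ gives $v_\ell\binom nj\geq v_\ell(n)-v_\ell(j)$. If $\ell\leq2g$, then $v_\ell(j)\leq v_\ell(N(g))$. If $\ell>2g$ and $j\leq2g$, then $v_\ell(j)=0$. In both cases $v_\ell\binom nj\geq v_\ell(m)$. Finally, if $\ell>2g$ and $j>2g$, then $D_j$ is killed by an integer prime to $\ell$ by Theorem~\ref{fourier}. So it is divisible by every power of $\ell$.
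\end{proof}

For the rest of the section $A$ is an abelian variety over $k$. Let $\cc H$ be an additive contravariant functor from effective Chow motives over $k$ with integer coefficients to abelian groups. Examples are Chow groups, motivic cohomology (that is, higher Chow groups) with arbitrary coefficients, and the Chow groups with coefficients in a cycle module~\cite{Ro}, which include unramified cohomology. Write $\wt{\cc H}(A)$ for the kernel of the restriction to the origin, so that $\cc H(A)=\cc H(k)\oplus\wt{\cc H}(A)$.

\begin{cor}\label{functor}
$(1)$ For $m$ and $n$ as in Theorem~\ref{divis}, the map $[n]^*$ sends $\wt{\cc H}(A)$ into $m\wt{\cc H}(A)$ and kills the $m$-torsion of $\wt{\cc H}(A)$.

$(2)$ The colimit of $\wt{\cc H}(A)$ along all the maps $[n]^*$, $n\geq1$, is isomorphic to $\wt{\cc H}(A)\otimes\bb Q$.
\end{cor}

\begin{proof}
Write $\Gamma_n-\Gamma_0=m\theta$. The left hand side does not change when it is multiplied on either side by the idempotent $1-\Gamma_0$. So we may assume that $\theta=(1-\Gamma_0)\theta(1-\Gamma_0)$. Then $\theta^*$ preserves $\wt{\cc H}(A)$, and $[n]^*=m\theta^*$ on this group. This proves (1).

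By (1), the colimit in (2) is torsion free and divisible. It is therefore the colimit of the groups $\wt{\cc H}(A)\otimes\bb Q$. The transition maps of the latter system are invertible by Corollary~\ref{ck}.
\end{proof}

The next statement is the acyclicity of the universal cover. The prime $\ell$ is allowed to be the characteristic.

\begin{cor}\label{acyclic}
For every prime $\ell$, every $e\geq1$ and all $p,q$,
$$\varinjlim\Big(H^{p,q}(A,\bb Z/\ell^e)\xrightarrow{[\ell]^*}H^{p,q}(A,\bb Z/\ell^e)\xrightarrow{[\ell]^*}\cdots\Big)=H^{p,q}(k,\bb Z/\ell^e).$$
Moreover, the reduced part is killed after $e+v_\ell(N(g))$ steps.
\end{cor}

\begin{proof}
Apply Corollary~\ref{functor}(1) to $\cc H=H^{p,q}(-,\bb Z/\ell^e)$, with $m=\ell^e$ and $n=\ell^{e+v_\ell(N(g))}$.
\end{proof}

\begin{ex}
Let $A$ be any complex abelian variety. The whole group $\CH^2(A)/\ell$, which is infinite in the situation of~\cite{To}, dies on one finite \'etale cover of $A$. So do all the unramified cohomology groups $H^i_{\mathrm{nr}}(A,\bb Z/\ell)$ with $i>0$.
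\end{ex}

The acyclicity also holds for generalized cohomology theories. We use the following theorem of Bachmann~\cite[Theorem~16]{Ba}. Let $k$ be a perfect field of finite $2$-\'etale cohomological dimension. Let $E\in SH(k)$ be effective and connective, and suppose the exponential characteristic is invertible on $E$. If the motive of $E$ is zero, then $E=0$.

\begin{cor}\label{sh}
Let $k$ be a perfect field in which $-1$ is a sum of squares, and let $m\geq 1$ be invertible in $k$. Then the endomorphism of $E:=\Sigma^\infty(A,0)/m\in SH(k)$ induced by $[N(g)m]$ is nilpotent.
\end{cor}

\begin{proof}
The variety $A$ descends to the perfect closure of a finitely generated subfield of $k$ in which $-1$ is a sum of squares. Such a field has finite $2$-\'etale cohomological dimension. By base change we may assume that $k$ is this field.

Let $E_\infty$ be the homotopy colimit of the iterates of our endomorphism. It is effective and connective, and the exponential characteristic is invertible on it. The motive of $E$ is $\wt M(A)\otimes\bb Z/m$, where $\wt M(A)$ is the reduced motive. Chow correspondences act on Voevodsky's motives~\cite[Lecture~20]{MVW}, so $[N(g)m]$ acts on $\wt M(A)$ as a multiple of $m$ by Theorem~\ref{divis}. It therefore acts by zero on $\wt M(A)\otimes\bb Z/m$. Thus the motive of $E_\infty$ vanishes, and $E_\infty=0$ by Bachmann's theorem. Since $E$ is compact, some iterate is zero.
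\end{proof}

We close the section by showing that Theorem~\ref{divis} is false with $N(g)$ replaced by $1$.

\begin{ex}\label{theta}
Let $C/\bb Q$ be the curve of genus two given by $y^2=x^6-x-1$. Let $o$ be one of its two rational points at infinity and let $J$ be its Jacobian. The sextic has Galois group $S_6$ by~\cite{Os}. The theta characteristics of $C$ correspond to the six roots and to the ten partitions of the roots into two triples, so none of them is rational.

Let $\Theta\subset J$ be the image of $C$ under $x\mapsto[x-o]$. Then $[-1]^*\Theta$ is the translate of $\Theta$ by $\alpha=[2o-K_C]$. Hence
$$[2]^*\Theta=3\Theta+[-1]^*\Theta=4\Theta+L\quad\text{in }\Pic(J),$$
where $L\in\Pic^0(J)$ corresponds to $\pm\alpha$ under the principal polarization. Suppose this class is divisible by $2$. As the N\'eron--Severi group is torsion free, $\alpha=2\beta$ for some $\beta\in J(\bb Q)$. But then $o-\beta$ is a rational theta characteristic. So $\Gamma_2-\Gamma_0\notin2\Corr(J)$.
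\end{ex}

\section{Cycles of positive dimension}\label{secpos}

In contrast to Example~\ref{theta}, no auxiliary factor is needed for push-forwards of cycles of positive dimension.

\begin{thm}\label{positive}
Let $A$ be an abelian variety over $k$ and $d>0$. Then for every $n\geq1$,
$$[n]_*\CH_d(A)\subseteq n\cdot\CH_d(A).$$
\end{thm}

At the characteristic this comes from the factorization of $[p]$ through the Frobenius morphism. At the other primes we use cyclic powers instead, as in the construction of Steenrod operations on Chow groups (cf.~\cite{Br}). The required geometry is contained in the next lemma.

\begin{lem}\label{kummer}
Let $k$ be a perfect field containing a primitive $\ell$th root of unity $\zeta$, with $\ell$ prime. Let $Z$ be an integral projective $k$-scheme of dimension $d>0$, and let $\sigma$ be the cyclic permutation of the factors of $Z^\ell$. Then the class of the image of the diagonal in $\CH_d(Z^\ell/\sigma)$ is divisible by $\ell$.
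\end{lem}

\begin{proof}
Choose a dense open subscheme $U\subseteq Z$ with an \'etale map $U\to\bb A^d$, and a nonzero vector $v\in k^d$. Consider the linear subspace
$$P=\{(a+\zeta^iuv)_{i\in\bb Z/\ell}\mid a\in\bb A^d,\ u\in\bb A^1\}\subseteq(\bb A^d)^\ell.$$
It has dimension $d+1$ and is stable under $\sigma$, which fixes $a$ and multiplies $u$ by $\zeta^{\pm1}$. Its preimage in $U^\ell$ is closed in $U^\ell$ and \'etale over $P$, hence smooth. The diagonal $\Delta(U)$ is a component of the smooth divisor $\{u=0\}$ on this preimage.

Let $W^\circ$ be the connected component of the preimage containing $\Delta(U)$. It is stable under $\sigma$. Let $W$ be the normalization of the closure of $W^\circ$ in $Z^\ell$. The map $\nu:W\to Z^\ell$ is finite and $\sigma$-equivariant, and $\nu^{-1}(U^\ell)=W^\circ$. Put $V=W/\sigma$. It is a normal projective variety of dimension $d+1$, and $k(W)/k(V)$ is cyclic of degree $\ell$.

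Let $D_0'\subset W$ be the closure of $\Delta(U)$ and let $D_0$ be its image in $V$. The function $u$ is a uniformizer at $D_0'$, and $\sigma$ fixes $D_0'$ pointwise. So $W\to V$ has ramification index $\ell$ at $D_0'$, the map $D_0'\to D_0$ is birational, and the function $h:=u^\ell\in k(V)$ has $\ord_{D_0}h=1$.

We claim that no other prime divisor $D'\subset W$ has ramification index $\ell$. Indeed, $\sigma$ acts trivially on the function field of such a divisor. So $\nu(D')$ lies in the fixed locus of $\sigma$, which is $\Delta(Z)$. As $\nu$ is finite, $\nu(D')=\Delta(Z)$. Then $D'$ meets $W^\circ$, and $D'=D_0'$.

Thus, if $D\neq D_0$ is a prime divisor of $V$ and $D'$ lies above it, then $\ord_Dh=\ell\cdot\ord_{D'}u$. We conclude that
$$\dv(h)=D_0+\ell D_1$$
for a Weil divisor $D_1$ on $V$. The proper map $V\to Z^\ell/\sigma$ takes $D_0$ birationally onto the image of the diagonal. Pushing the relation forward gives the lemma.
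\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Since $[mn]_*=[m]_*[n]_*$, we may assume that $n=\ell$ is prime. Let $Z\subseteq A$ be an integral closed subscheme of dimension $d$.

Suppose first that $\ell=p$ is the characteristic. Then $[p]=V\circ F$, where $F:A\to A^{(p)}$ is the relative Frobenius morphism and $V$ is the Verschiebung. One has $F_*[Z]=p^d[Z^{(p)}]$ as cycles, as can be checked over $\bar k$. So $[p]_*[Z]$ is divisible by $p^d$.

Now let $\ell$ be invertible in $k$. The perfect closure of $k(\zeta)$ is a union of finite extensions of $k$ of degree prime to $\ell$. By the projection formula, a class that becomes divisible by $\ell$ over it is divisible by $\ell$ over $k$. So we may assume that $k$ is perfect and contains $\zeta$, after replacing $Z$ by a component of its base change.

The addition map $Z^\ell\to A$ is invariant under $\sigma$, and hence it factors through a proper map $Z^\ell/\sigma\to A$. The diagonal maps birationally onto its image in $Z^\ell/\sigma$, and the restriction of the addition map to the diagonal is $[\ell]$. Therefore the push-forward to $A$ of the class in Lemma~\ref{kummer} is $[\ell]_*[Z]$. This class is divisible by $\ell$ by that lemma.
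\end{proof}

\end{document}
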